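# Effect of asynchronous resetting on Brownian motion with stochastic diffusion coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a Brownian particle in $d$ dimensions whose diffusion coefficient is the square of a Wiener process. Its behavior under resetting is known when the position and the diffusion coefficient are always reset together. Here each can also be reset on its own, with three arbitrary rates. The usual renewal equation then fails, and we prove a replacement whose relative error vanishes at large distances and times. We obtain the exact stationary state, its tail with the prefactor, and the position and profile of the relaxation front. The logarithmic divergence at the origin turns out to require simultaneous resets. We also solve the two protocols that have no stationary state. Resetting only the position gives non-Gaussian diffusion with a crossover at distances of order $t^4$. Resetting only the diffusion coefficient gives a first-order transition at distances of order $t^{2/3}$. The tail exponent and the front are then found for any positive power of the Wiener process.

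## 1. Introduction

A process that is sent back to its starting point at random times usually settles into a nonequilibrium stationary state [1, 2]. This state first forms in a core that grows with time, and the large deviation function is singular at the edge of the core [3]. Both facts are normally derived from a renewal equation, which requires every reset to erase the whole history. If the particle carries an internal variable, a reset may act on one variable and spare the other, with very different results [4, 5].

A fluctuating diffusion coefficient is such an internal variable, and it is widely used to model non-Gaussian transport [6, 7]. A basic example [8] is

$$dx_n=\sqrt{2D(t)}\,dB_n,\qquad D(t)=2\Lambda^2W^2(t),\qquad n=1,\dots,d,\tag{1}$$

where $W,B_1,\dots,B_d$ are independent standard Wiener processes, and $\mathbf x$ and $W$ start at zero. We choose units with $2\Lambda=1$ and write $r=|\mathbf x|$.

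Santra, Basu and Sabhapandit [9] reset $\mathbf x$ and $W$ together at rate $\alpha$. They found a stationary tail $e^{-\sqrt{2\pi\alpha r}}$, a logarithmic divergence at the origin for $d=1$, and, also for $d=1$, a front at $r=2\alpha t^2/\pi$. They left open the resetting of only the position and of only the diffusion coefficient.

The closest other results concern different models. Position resetting with a deterministic $D(t)$ is solved in [4]. Dynamical transitions are known for a diffusion coefficient that is redrawn at random times and is constant in between [10, 11], and for the area under reset Gaussian processes [12].

In this paper three independent Poisson clocks act on (1). The first resets both $\mathbf x$ and $W$ to zero at rate $\alpha$, the second only $\mathbf x$ at rate $\beta$, and the third only $W$ at rate $\gamma$. The total rates for $W$, for the position, and for any event are

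$$a=\alpha+\gamma,\qquad \rho=\alpha+\beta,\qquad b=\alpha+\beta+\gamma .\tag{2}$$

Our central result is the generalized renewal equation (12), valid in every dimension. For $a,\rho>0$ it gives a stationary tail $e^{-2\sqrt{cr}}$, with

$$c=\sqrt{a\beta}+b\,\theta_*,\qquad \theta_*=\arcsin\sqrt{a/b},\tag{3}$$

and a front at $r_*(t)=c\,t^2/(\theta_*+\cot\theta_*)^2$. We also find the prefactor of the tail, the error-function profile of the front, and the density beyond it. The results of [9] are the case $\beta=\gamma=0$, where the front profile is also new. The two protocols left open in [9] are the cases $\alpha=\gamma=0$ and $\alpha=\beta=0$.

Section 2 derives the propagator with an aged diffusion coefficient, and Sec. 3 gives the renewal equation. Section 4 treats the stationary state, Sec. 5 position resetting alone, and Sec. 6 the relaxation. Section 7 treats resetting of the diffusion coefficient alone, and Sec. 8 the case $D\propto|W|^p$. We conclude in Sec. 9. The longer proofs are in the appendices.

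## 2. Position distribution without resetting

We write $f\simeq g$ if $f/g\to1$, $f\ll g$ if $f/g\to0$, and $f\asymp g$ if the ratio stays between two positive constants. Constants $C$ may depend on $d$ and on the rates. An average restricted to an event $A$ is written $\langle\,\cdot\,;A\rangle$.

Let $t_0$ be the time of the last position reset, or $0$ if there is none. Given $W$ and $t_0$, the position is Gaussian with variance $V=\int_{t_0}^tW^2$ per component. Its density in $\mathbb R^d$ is therefore

$$P(r,t)=\langle\phi_r(V)\rangle,\qquad \phi_r(v)=(2\pi v)^{-d/2}e^{-r^2/2v}.\tag{4}$$

A position reset usually occurs when $W\ne0$. We thus need $V(u,s)=\int_u^{u+s}W^2$ for an unreset $W$ of age $u$, and the propagator $K(r;u,s)=\langle\phi_r(V(u,s))\rangle$.

For $W(u)=w$, the Cameron–Martin formula [13] gives $\langle e^{-k^2V/2}\rangle=(\cosh ks)^{-1/2}e^{-\frac12kw^2\tanh ks}$. Averaging over $w$, the Fourier transform of $K$ is

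$$\langle e^{-k^2V(u,s)/2}\rangle=\Delta^{-1/2},\qquad \Delta(k)=\cosh ks+ku\sinh ks .\tag{5}$$

By the Karhunen–Loève expansion, $V(u,s)=\sum_{j\ge1}\ell_j^2\xi_j^2$. Here the $\xi_j$ are independent standard Gaussians, and $\pm i/\ell_j$ are the zeros of $\Delta$. The numbers $\theta_j=s/\ell_j$ solve $\theta\tan\theta=s/u$. Hence $\theta_1\le\pi/2$ and $\theta_j>(j-1)\pi$, so that $\ell_j\le\ell_1/(2j-2)$ for $j\ge2$.

We call $\ell=\ell_1$ the *scale* of $(u,s)$, and put $\theta=\theta_1$. Then

$$u=\ell\cot\theta,\qquad s=\ell\theta,\qquad u+s=\ell L,\tag{6}$$

where $L=\theta+\cot\theta\ge\pi/2$. We also write $N=\theta+\sin\theta\cos\theta$.

The function $\ell(u,s)$ is increasing and homogeneous of degree one. The set $\{\ell\ge1\}$, which is $\{s\ge\pi/2\}\cup\{s<\pi/2,\ u\ge\cot s\}$, is convex. It follows that $\ell$ is superadditive.

The largest mode controls the tail, as for other Gaussian quadratic forms [14]. Appendix A shows that, as $r/\ell\to\infty$ and uniformly in $\theta$,

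$$K\simeq R\,(2\pi r\ell)^{-d/2}e^{-r/\ell},\qquad R=\prod_{j\ge2}\Big(1-\frac{\ell_j^2}{\ell^2}\Big)^{-1/2}=\sqrt{\frac{2\sin\theta}{N}} .\tag{7}$$

The last equality follows by dividing $\Delta(iq)$ by $1-q^2\ell^2$ and letting $q\to1/\ell$. Since $\phi_r\le Cr^{-d}$, we also have, for all arguments,

$$K\le Cr^{-d}(1+r/\ell)^{d/2}e^{-r/\ell}.\tag{8}$$

## 3. Renewal equation for asynchronous resetting

If only the position is reset, conditioning on $t_0$ gives the exact density

$$\Pi(r,t)=e^{-\beta t}K(r;0,t)+\beta\int_0^te^{-\beta s}K(r;t-s,s)\,ds .\tag{9}$$

In general, the resets of $W$ cut $[0,t]$ into *epochs*. We call an epoch *active* if it ends after $t_0$. An active epoch has a length $u$ before $t_0$ and a length $s$ after it, and only the earliest one can have $u>0$. Given the resetting times, $V$ is a sum of independent variables $V(u,s)$, one for each active epoch.

The expected number of active epochs with given $(u,s)$ is built from three weights. In each, $\delta$ is a unit mass at zero.

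- The epoch starts at time $\tau_1$, which is either zero or a reset of $W$. The weight is $\delta(\tau_1)+a$.
- It contains no reset of $W$, and no position reset in its final part $s$. If $u>0$, a position-only reset occurs at age $u$. The weight is $e^{-au-bs}[\delta(u)+\beta]$.
- It ends at $t$, or with a reset of $W$ alone followed by a time $\tau_2$ without position resets. The weight is $\delta(\tau_2)+\gamma e^{-\rho\tau_2}$.

The convolution of the first and third weights is $\delta+m$, where

$$m(\tau)=a+\gamma e^{-\rho\tau}+a\gamma\,\frac{1-e^{-\rho\tau}}{\rho}.\tag{10}$$

For $\rho=0$ this means $m=2\gamma+\gamma^2\tau$. The expected number is therefore

$$dM_t=e^{-au-bs}\,[\delta(u)+\beta]\,(\delta+m)(t-u-s)\,du\,ds,\qquad u+s\le t.\tag{11}$$

Our central result is that $P\simeq\int K\,dM_t$, that is,

$$\boxed{\,P(r,t)\simeq e^{-at}\,\Pi(r,t)+\int_0^t m(t-\tau)\,e^{-a\tau}\,\Pi(r,\tau)\,d\tau .\,}\tag{12}$$

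Its range of validity is as follows.

- For $\gamma=0$ it is an identity, because there is exactly one active epoch.
- For $\gamma>0$ and $\rho>0$ it holds as $r,t\to\infty$ with no relation between them. This includes the stationary case $t=\infty$.
- For $\gamma>0$ and $\rho=0$ it holds as $t\to\infty$ and $r/t\to\infty$.

The proof is in Appendix A. By superadditivity, two epochs of comparable scale are less efficient than the single epoch obtained by merging them. One epoch therefore produces the whole displacement, in the spirit of the single big jump principle [15].

## 4. Stationary position distribution

Let $a,\rho>0$, and follow the clocks backwards from the observation time. The intervals between events are exponential with rate $b$. A reset of $W$ alone closes an epoch, and we continue. A joint reset ends the construction with $u=0$. A position-only reset ends it with an age $u$ that is exponential with rate $a$.

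The total length $T$ of the active epochs has an exponential tail. The process at time $t$ can be coupled to this construction so that the two agree unless $T>t$. A stationary state $P^s$ therefore exists. Summing the geometric series gives its Fourier transform exactly:

$$\hat P^s(k)=\frac{\alpha\,g(k)+a\,h(k)}{1-\gamma\,g(k)},\tag{13}$$

where

$$g=\int_0^\infty\frac{e^{-bs}\,ds}{\sqrt{\cosh ks}},\qquad h=\beta\int_0^\infty\!\!\int_0^\infty\frac{e^{-au-bs}\,du\,ds}{\sqrt{\cosh ks+ku\sinh ks}} .$$

### 4.1 Asymptotic distribution at the tail

Since $m(\infty)=ab/\rho$, equation (12) gives

$$P^s(r)\simeq\frac{ab}{\rho}\iint e^{-au-bs}[\delta(u)+\beta]\,K(r;u,s)\,du\,ds .\tag{14}$$

In the variables (6), $du\,ds=\ell N\sin^{-2}\!\theta\,d\ell\,d\theta$. By (7), the exponent is $\ell(a\cot\theta+b\theta)+r/\ell$. Its unique minimum is at $\theta=\theta_*$ and $\ell=\ell_*=\sqrt{r/c}$, with $\theta_*$ and $c$ as in (3).

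For $\beta>0$ this minimum is interior, so the term $\delta(u)$ is negligible. The Hessian in $(\ell,\theta)$ is diagonal, with entries $2c/\ell_*$ and $2b\ell_*\cot\theta_*$, and $c=bN(\theta_*)$. For $\beta=0$ only the integral along $u=0$ remains. Laplace's method, with (8) controlling the rest of the domain, gives

$$P^s(r)\simeq\frac{e^{-2\sqrt{cr}}}{(2\pi r\ell_*)^{d/2}}\times\begin{cases}\dfrac{\pi\sqrt{2a}\,(\beta b)^{3/4}}{\rho}\,\ell_*, & \beta>0,\\[3mm] \dfrac{a}{\alpha}\sqrt{2\pi a\ell_*}, & \beta=0.\end{cases}\tag{15}$$

For $\beta=\gamma=0$ we have $c=\pi\alpha/2$, and (15) reproduces the tail of [9] with its prefactor in every dimension.

For $\beta>0$ the dominant history has two stages. First $W$ grows for a time $\ell_*\sqrt{\beta/a}$ while the position continues to be reset. Then all resets are avoided for a time $\ell_*\theta_*$. At fixed $a$ we have $\partial c/\partial\beta=\theta_*>0$. Hence, for given total rates $a$ and $\rho$, synchronizing the resets always makes the tail heavier.

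### 4.2 Distribution near the origin

Let $\varpi=\int_0^\infty(\cosh x)^{-1/2}dx=\Gamma(1/4)^2/\sqrt{8\pi}$, and note that $\int_0^\infty(\sinh x)^{-1/2}dx=\sqrt2\,\varpi$. Rescale $s$ by $k$ in $g$ and $h$. As $k\to\infty$, dominated convergence gives $kg\to\varpi$ and $k^{3/2}h\to\beta\varpi\sqrt{2\pi/a}$. Thus $\hat P^s\simeq Ak^{-\kappa}$, with

$$(\kappa,A)=(1,\ \alpha\varpi)\ \text{ if }\alpha>0,\qquad(\kappa,A)=\big(\tfrac32,\ \beta\varpi\sqrt{2\pi\gamma}\,\big)\ \text{ if }\alpha=0 .$$

Because $\hat P^s=\langle e^{-k^2V/2}\rangle$, Karamata's Tauberian theorem [16] gives $\mathrm{Prob}(V\le v)\simeq A(v/2)^{\kappa/2}/\Gamma(1+\kappa/2)$ as $v\to0$. We insert this in (4) after an integration by parts. As $r\to0$, for $d\ge2$,

$$P^s(r)\simeq\frac{A\,\Gamma\big(\frac{d-\kappa}{2}\big)}{2^\kappa\pi^{d/2}\,\Gamma(\kappa/2)}\,r^{\kappa-d}.\tag{16}$$

For $d=1$,

$$P^s(r)\simeq\frac{\alpha\varpi}{\pi}\ln\frac1r\quad(\alpha>0),\qquad P^s(0)-P^s(r)\simeq2\beta\varpi\sqrt{\gamma r}\quad(\alpha=0).\tag{17}$$

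The logarithmic divergence of [9] is therefore caused by simultaneous resets, and its amplitude does not depend on $\beta$ or $\gamma$. With independent clocks it is replaced by a finite square-root cusp.

## 5. Resetting of the position only

Let $a=0$ and $\beta>0$, so that $P=\Pi$. There is no stationary state, and three regimes appear as $t\to\infty$.

### 5.1 Typical fluctuations

The time since the last reset is of order one, while $W$ is of order $\sqrt t$. So $\beta V/t$ converges in law to $\chi\xi^2$, where $\chi$ is a unit exponential variable and $\xi$ an independent standard Gaussian. For $z>0$ the function $\phi_z$ is bounded and continuous, and hence

$$\Pi\big(z\sqrt{t/\beta},t\big)\simeq(\beta/t)^{d/2}F_d(z),\qquad F_d(z)=\langle\phi_z(\chi\xi^2)\rangle .\tag{18}$$

The Fourier transform of $F_d$ is $\int_0^\infty e^{-x}(1+k^2x)^{-1/2}dx=\sqrt\pi\,k^{-1}e^{1/k^2}\operatorname{erfc}(1/k)$. Resetting thus turns the ballistic spreading of (1) into diffusive spreading, which stays non-Gaussian.

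### 5.2 Large deviations

In (9) put $\sigma=s/t=\theta/L$ and $y=r/(\beta t^2)$. By (7), the exponent is $\beta t(\sigma+yL)$. From $L'=-\cot^2\theta$ and $\sigma'=N/(L\sin\theta)^2$ we get $dL/d\sigma=-1/Y$, where

$$Y(\theta)=\frac{N}{(L\cos\theta)^2}.\tag{19}$$

This function increases from $0$ to $\infty$, with $Y'>0$. The exponent is therefore strictly convex in $\sigma$, with its minimum at $Y(\theta)=y$. There the second derivative of $\sigma+yL$ with respect to $\sigma$ is $Y'/(y\cot\theta)^2$. Laplace's method gives

$$\Pi(r,t)\simeq R\,y\cot\theta\,\sqrt{\frac{2\pi\beta t}{Y'(\theta)}}\,\Big(\frac{L}{2\pi rt}\Big)^{d/2}e^{-\beta tI(y)},\qquad I(y)=\frac\theta L+yL .\tag{20}$$

To find the range of validity, we examine the two ends of the interval.

- As $\theta\to0$, we have $\sigma\simeq\theta^2$, $L\simeq1/\theta$ and $y\simeq2\theta^3$. After rescaling $\theta$ by its saddle value, the large parameter is $\beta t\theta^2$.
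- As $\epsilon=\pi/2-\theta\to0$, we have $1-\sigma\simeq2\epsilon/\pi$, $L-\pi/2\simeq\epsilon^3/3$ and $y\simeq2/(\pi\epsilon^2)$. The large parameter is $\beta t\epsilon$, and the first term of (9) is exponentially small in it.

Hence (20) holds throughout $\sqrt t\ll r\ll t^4$. The function $I$ is analytic for all $y>0$, so this protocol has no dynamical transition. For $y\to0$ the exponent $\beta tI$ is asymptotic to $3(z/2)^{2/3}$, with $z=r\sqrt{\beta/t}$. A deterministic $D\propto t$ gives a simple exponential instead [4].

### 5.3 The far tail

Let $\zeta=(2\beta/\pi)(t^4/r)^{1/3}$ stay bounded, and integrate over $u=t-s$ in (9). For $u\ll t$,

$$\frac r\ell-\frac{\pi r}{2t}\simeq\frac{\pi^3ru^3}{24\,t^4}.$$

For all $u$, the left side is at least $ru^3/(Ct^4)$, because $L-\pi/2=\tan\epsilon-\epsilon\ge\epsilon^3/3$. Dominated convergence then gives

$$\Pi(r,t)\simeq e^{-\beta t}K(r;0,t)\,\big[1+\pi\zeta\,\mathrm{Hi}(\zeta)\big],\tag{21}$$

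where $\mathrm{Hi}(\zeta)=\pi^{-1}\int_0^\infty e^{\zeta v-v^3/3}dv$ is Scorer's function. The bracket is the inverse of the conditional probability that no reset has occurred. Trajectories without resets therefore dominate only for $r\gg t^4$, compared with $r\gg t^2$ under joint resetting.

## 6. Approach to the stationary state

Let $a,\rho>0$ again. We compare the saddle point in (12) with the endpoint $\tau=t$, following the method of [3].

For $\tau\asymp\sqrt r$, equations (7) and (20) give $e^{-a\tau}\Pi(r,\tau)$ as $e^{-\mathcal E(\tau)}$ times a power of $r$ and a continuous function of $\tau/\sqrt r$. For $\beta>0$ and $\beta=0$ respectively,

$$\mathcal E(\tau)=a\tau+\beta\tau\,I\Big(\frac r{\beta\tau^2}\Big),\qquad \mathcal E(\tau)=a\tau+\frac{\pi r}{2\tau}.\tag{22}$$

For all $\tau$, (8) gives $e^{-a\tau}\Pi(r,\tau)\le Ce^{-a\tau-r/\tau}$, which controls very small and very large values of $\tau/\sqrt r$.

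For $\beta>0$, the identity $\sigma-YL=-\tan^2\theta$ gives

$$\mathcal E'=a-\beta\tan^2\theta,\qquad \mathcal E''=\frac{4\beta\tan\theta}{\cos^2\theta}\,\frac{Y}{\tau Y'}>0 .$$

So $\mathcal E$ has a single minimum, equal to $2\sqrt{cr}$, at $\tau_*=\ell_*L(\theta_*)$. It lies in $[0,t]$ exactly when $r\le r_*(t)$. At the minimum $\mathcal E''=1/(\nu\tau_*)$. Using $Y'/Y=2(\cos^2\theta/N+\tan\theta+\cot^2\theta/L)$, we find

$$r_*(t)=\frac{c\,t^2}{L(\theta_*)^2},\qquad \nu=\frac1{2b}\Big(\frac LN+\frac{\cot^3\theta}{L}\Big)_{\theta=\theta_*}.\tag{23}$$

Direct differentiation of (22) shows that (23) also holds for $\beta=0$.

It follows that $-\ln P\simeq2\sqrt{cr}$ for $1\ll r\le r_*$, and $-\ln P\simeq\mathcal E(t)$ for $r\ge r_*$. The transition is of second order. The first derivative in $r$ is continuous, and the second jumps by $(\partial_r\mathcal E')^2/\mathcal E''>0$.

Equation (12) also resolves the front itself. Once normalized, $e^{-a\tau}\Pi(r,\tau)$ is asymptotically a Gaussian density in $\tau$, with mean $\tau_*=t\sqrt{r/r_*}$ and variance $\nu\tau_*$. Its height is $O(r^{-1/4})$. Relative to $P^s$, we may therefore drop the first term of (12) and replace $m$ by $m(\infty)$. As $t\to\infty$, uniformly in $r\ge1$,

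$$\frac{P(r,t)}{P^s(r)}=\frac12\operatorname{erfc}\Big(\frac{r-r_*}{r_*}\sqrt{\frac{t}{8\nu}}\Big)+o(1).\tag{24}$$

For bounded $r$ this follows from the coupling of Sec. 4. The front has constant acceleration and a width of order $t^{3/2}$.

Beyond the front, let $r/r_*$ tend to a limit in $(1,\infty]$, and put $\lambda=-\mathcal E'(t)>0$. The integral in (12) is now dominated by its endpoint, and produces the Laplace transform of $\delta+m$ at $\lambda$:

$$P(r,t)\simeq\frac{(\lambda+a)(\lambda+b)}{\lambda(\lambda+\rho)}\,e^{-at}\,\Pi(r,t).\tag{25}$$

If $r/t^2\to\infty$, the prefactor tends to one. To justify this case, compare (7) at times $\tau$ and $t$ for equal $\theta$. This gives $\Pi(r,\tau)\le Ce^{-(r/t^2-\beta)(t-\tau)}\Pi(r,t)$, so the integral in (12) is negligible.

## 7. Resetting of the diffusion coefficient only

Let $\rho=0$ and $\gamma>0$, so that $c=\pi\gamma/2$. Every epoch is now active, and typically $V\simeq t/\gamma$. A large displacement can be shared among all epochs, or carried partly by one long epoch. This is the condensation mechanism of [12, 15]. Here we determine the density with its prefactor.

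Define

$$\psi(\ell)=c\ell+\frac r\ell-\frac{t}{2\gamma\ell^2},\qquad r_c=\frac32\Big(\frac{2\pi t^2}{\gamma}\Big)^{1/3}.$$

For $r>2^{-1/3}r_c$, the function $\psi$ has one local minimum $\hat\ell$, the larger positive root of $r=c\ell^2+t/(\gamma\ell)$. Appendix B proves that, for any fixed $\varepsilon>0$ and uniformly in $\varepsilon\sqrt t\le r\le t^{3/2}$,

$$P(r,t)\simeq\phi_r(t/\gamma)+\mathbf 1_{\{r\ge0.9\,r_c\}}\;2\gamma t\,\Big(\frac{\pi\gamma r\hat\ell}{3c\hat\ell^2-r}\Big)^{1/2}\frac{e^{-\psi(\hat\ell)}}{(2\pi r\hat\ell)^{d/2}} .\tag{26}$$

The number $0.9$ can be replaced by any number in $(2^{-1/3},1)$.

To compare the two terms, put $n=t/(\gamma c\hat\ell^3)$. Their exponents are $c\hat\ell(1+n)^2/2n$ and $c\hat\ell(2+n/2)$. These are equal at $n=1/2$, which is $r=r_c$. There the slope of the dominant exponent drops from $\gamma r/t$ to $1/\hat\ell=\gamma r/3t$, so the transition is of first order.

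For $r\gg t$, equation (12) applies. The endpoint analysis of Sec. 6 then gives a second-order transition at $r=2\gamma t^2/\pi$, with (25) valid beyond it.

## 8. Other powers of the Wiener process

Now let $2D=|W|^p$ with $p>0$. There is no analogue of (5), but the exponents can still be found exactly. Define

$$c_p=\int_0^\infty\sqrt{\min\{2a,\,(2a+2\beta-w^p)_+\}}\;dw,$$

$$S(r;a)=\min_{q>0}\big[qr+c_pq^{-2/p}\big]=\frac{p+2}{2}\Big(\frac{2c_p}{p}\Big)^{\frac p{p+2}}r^{\frac2{p+2}} .\tag{27}$$

In every dimension we have

$$-\ln P^s(r)\simeq S(r;a)\qquad(a,\rho>0,\ r\to\infty),\tag{28}$$

and, for any rates with $b>0$ and any $y>0$,

$$\lim_{t\to\infty}-\frac1t\ln P\big(yt^{1+p/2},t\big)=\sup_{\mu>0}\big[S(y;a+\mu)-\mu\big].\tag{29}$$

Here and below, $\beta$ is held fixed when $a$ varies. For $a,\rho>0$, the right side of (29) equals the stationary exponent exactly when $\partial_aS(y;a)\le1$. The front is therefore at

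$$r_*(t)=\big[t/\partial_aS(1;a)\big]^{1+p/2}.$$

For $p=2$ one has $c_2=c$ and $\partial_ac=L(\theta_*)$, which recovers (23).

The derivation uses an optimal path, as in other problems with anomalous large deviations [17]. An epoch in which $W$ follows a path $w$ with $w(0)=0$ has the action

$$\mathcal A=au+bs+\frac12\int_0^{u+s}\dot w^2+\frac{r^2}{2v},\qquad v=\int_u^{u+s}|w|^p .\tag{30}$$

We claim that $\min\mathcal A=S$. Given a path, choose $q$ by $q^2\max|w|^p=2b$, and let $U(w)=\min(a,\,b-q^2|w|^p/2)$, which is nonnegative along the path. Since $r^2/2v\ge qr-q^2v/2$,

$$\mathcal A\ge qr+\int_0^{u+s}\Big(\frac{\dot w^2}2+U\Big)\ge qr+\int_0^{\max|w|}\sqrt{2U}\,dw=qr+c_pq^{-2/p}\ge S .$$

For equality, take the optimal $q$ in (27) and solve $\dot w=\sqrt{2U}$ until $U=0$. Place the last position reset where $q^2w^p=2\beta$. Optimality of $q$ reads $r=qv$, so every inequality above becomes an equality. The duration of this path is $\int dw/\sqrt{2U}=\partial_aS$. Appendix C deduces (28) and (29).

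## 9. Summary and conclusions

We have solved the model (1) for arbitrary rates of joint, position-only and diffusivity-only resetting. The generalized renewal equation (12) reduces the large-distance behavior to position resetting alone. It gives the stationary tail, the front and the transient region with their prefactors.

The stretched exponential and the accelerating front of [9] survive whenever both variables are reset, with constants that depend on how the resets are synchronized. The divergence at the origin does not survive without simultaneous resets. Resetting just one variable gives diffusive spreading, which is non-Gaussian if that variable is the position and has a Gaussian bulk if it is the diffusion coefficient.

For $p\ne2$ we have determined the exponents only, and the prefactors remain open. Non-instantaneous resetting, also proposed in [9], is not treated here.

## Appendix A. Proof of (7) and (12)

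### A.1 Extracting the largest mode

For $q>0$, put $z=qr$ and $G(v)=(z/v)^{d/2}e^{-(v-z)^2/2v}$. Then

$$\phi_r(v/q^2)=(q/2\pi r)^{d/2}e^{-z+v/2}G(v).$$

For $z\ge1$ we have $G\le C$. Together with $\phi_r\le Cr^{-d}$, this gives, for all $q\ge0$,

$$\phi_r(v)\le Cr^{-d}(1+qr)^{d/2}e^{-qr+q^2v/2}.\tag{A.1}$$

The prefactor is bounded when $r\ge1$ and $q\le1$. The bound on $\ell_j$ in Sec. 2 gives, for $q\ell\le\eta<1$,

$$\langle e^{q^2V(u,s)/2}\rangle\le e^{C_\eta q^2\ell^2}\le e^{C_\eta q(u+s)} .\tag{A.2}$$

Now let $V=\ell^2(\xi^2+X)$, with $X\ge0$ independent of $\xi$. Taking $q=1/\ell$ and integrating over $\xi^2$,

$$\langle\phi_r(V)\rangle=\frac{e^{-z}}{(2\pi r\ell)^{d/2}}\big\langle e^{X/2}J(z,X)\big\rangle,\qquad J(z,x)=\int_x^\infty\frac{G(v)\,dv}{\sqrt{2\pi(v-x)}} .\tag{A.3}$$

As $z\to\infty$, the function $G$ has a peak of mass $\simeq\sqrt{2\pi z}$ at $v=z$, and is exponentially small where $|v/z-1|$ exceeds any fixed number. Hence

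$$J\simeq(1-x/z)^{-1/2}\ \text{ uniformly for }x\le\eta z,\qquad J\le C(1+\sqrt x)\ \text{ for }z\ge1 .\tag{A.4}$$

The second bound follows by splitting the integral at $v=2x$.

For $X_0=\sum_{j\ge2}\ell_j^2\xi_j^2/\ell^2$ we have $\langle e^{X_0}\rangle\le C$, uniformly in $\theta$. So $e^{X_0/2}J$ is uniformly integrable, and its average is $\simeq\langle e^{X_0/2}\rangle=R$. This proves (7).

### A.2 Size of the right side of (12)

Let $\gamma>0$, and define $\Phi(r,t)=\min_{u+s\le t}[au+bs+r/\ell]$. From $\ell\le2(u+s)/\pi$, with equality at $u=0$, we get $\Phi\asymp\sqrt r+r/t$. Powers of $r$ are therefore $e^{o(\Phi)}$, and so are powers of $t$ when $\rho=0$. Rescaling $(u,s)$ by $1/\sqrt\omega$ shows that

$$\Phi(\omega r,t)\ge\sqrt\omega\,\Phi(r,t)\qquad(\omega\ge1).\tag{A.5}$$

Shrink a minimizer by a factor $1-\epsilon$, and integrate over the unit square with that lower corner. If $\beta=0$, use a unit segment of $u=0$. Equation (7) and $m\ge a$ then give $\int K\,dM_t\ge e^{-(1+o(1))\Phi}$. Any contribution below $e^{-(1+\epsilon)\Phi}$, with $\epsilon>0$ fixed, is thus negligible.

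Choose $\ell_\pm$ with

$$\ell_0\ll\ell_-\ll r/\Phi,\qquad \Phi\ll\ell_+\ll r,$$

where $\ell_0=1$ if $\rho>0$ and $\ell_0=\sqrt t$ if $\rho=0$. This is possible because $r/\Phi\asymp\min(\sqrt r,t)$.

### A.3 The unmarked epochs

Mark zero, one or two active epochs, and condition on their values of $(u,s)$. Let $V'$ be the total variance of the other active epochs, and $\ell'$ their largest scale. We claim that, uniformly in the marked values and for $q=O(1/\ell_-)$,

$$\langle e^{q^2V'/2};\,q\ell'\le\eta\rangle\le C_\eta,\qquad \frac{V'}{\ell_-^2}\to0,\quad\frac{\ell'}{\ell_-}\to0\ \text{ in probability}.\tag{A.6}$$

Suppose that $\rho>0$. The gap after each marked epoch has weight proportional to $\delta+\gamma e^{-\rho\tau}$. Since $m\ge a$, fixing the total time leaves these gaps with uniformly exponential tails.

Before the first marked epoch the clocks are unconditioned. The active epochs there extend back at most to the last position reset, and then to the preceding reset of $W$. The total length $T'$ of the unmarked active epochs therefore has a uniformly exponential tail. By (A.2), the average in (A.6) is at most $\langle e^{C_\eta qT'}\rangle$, which is bounded because $q\to0$. Also $\ell'\le T'$ and $\langle V'\rangle\le\langle T'^2\rangle$. This proves the claim.

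Suppose that $\rho=0$. The unmarked epochs form at most three independent, unconditioned stretches of total length at most $t$. The claim follows from (B.1) below, from $\langle V'\rangle\le t/\gamma$, and from $\ell'=O(\ln t)$ in probability.

### A.4 Completion of the proof

Let $\ell_{(1)}\ge\ell_{(2)}$ be the two largest scales of the active epochs. We split (4) into four cases.

*Case 1: $\ell_{(1)}\le\ell_-$.* Use (A.1) and (A.6) with $q=1/(2\ell_-)$. The contribution is at most $Ce^{-r/2\ell_-}$, which is negligible.

*Case 2: $\ell_{(1)}\ge\ell_+$.* By (11), the probability is at most $e^{-a\ell_++o(\Phi)}$. Since $\phi_r\le C$, this is negligible.

*Case 3: $\ell_-<\ell_{(1)}<\ell_+$ and $\ell_{(2)}>\ell_{(1)}/2$.* Mark these two epochs and take $q=8/(9\ell_{(1)})$. By (A.1), (A.2) and (A.6), the conditional contribution is at most $Ce^{-qr}$.

In time order, the marked epochs are $(u,s')$ and $(0,s'')$. Merge them into $(u,s)$ with $s=s'+s''$. By superadditivity the merged scale satisfies $\ell\ge\frac32\ell_{(1)}$, so $q\ge4/(3\ell)$.

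The weights of Sec. 3 show that the expected number of pairs with given $(u,s)$ is at most $Cs\,dM_t$. There is an extra factor $1+t$ if $\rho=0$. The contribution is therefore at most $e^{-(1-o(1))\Phi(4r/3,\,t)}$, which is negligible by (A.5).

*Case 4: $\ell_-<\ell_{(1)}<\ell_+$ and $\ell_{(2)}\le\ell_{(1)}/2$.* This includes the case of a single active epoch. Marking the largest epoch, the contribution is exactly

$$\int_{\ell_-<\ell<\ell_+}\big\langle\phi_r(V(u,s)+V');\ \ell'\le\ell/2\big\rangle\,dM_t .$$

Apply (A.3) with $X=X_0+V'/\ell^2$. Here $z=r/\ell\to\infty$. By (A.6), $V'/\ell^2\to0$ in probability, and the restriction on $\ell'$ has probability tending to one. Taking $q=\sqrt2/\ell$ in (A.6) gives $\langle e^X;\ell'\le\ell/2\rangle\le C$, and hence uniform integrability. The integrand is therefore $K(1+o(1))$, uniformly in $(u,s)$.

Finally, the part of $\int K\,dM_t$ outside $(\ell_-,\ell_+)$ is negligible by (8) and (11). This proves (12).

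## Appendix B. Proof of (26)

### B.1 A truncated moment

Consider a stretch of length $\tau\le t$ with resets of $W$ only. For $q=O(t^{-1/4})$ we claim that

$$\langle e^{q^2V/2};\,q\ell_{(1)}\le\eta\rangle\le C_\eta\,e^{q^2\tau/2\gamma}.\tag{B.1}$$

The left side equals $\gamma^{-1}\sum_{n\ge1}f^{*n}(\tau)$. Here $f(s)=\gamma e^{-\gamma s}(\cos qs)^{-1/2}$ for $qs\le\eta\pi/2$, and $f=0$ otherwise.

On this range $(\cos qs)^{-1/2}\le1+q^2s^2/4+C_\eta q^4s^4$. So $f_1=fe^{-\lambda s}$ has mass at most one for a suitable $\lambda=q^2/2\gamma+O(q^4)$. Moreover $f_1\le C_\eta e^{-\gamma s}$, so $f_1$ has mass at most $1/2$ on some fixed interval $[0,s_0]$.

Its renewal measure therefore gives mass at most $2$ to every interval of length $s_0$. Convolving once more with $f_1$ shows that $\sum_nf_1^{*n}$ is bounded, which proves (B.1).

We also use $\langle V\rangle=\tau/\gamma+O(1)$ and $\operatorname{Var}V=O(\tau)$. These hold because a reset between two times makes the values of $W$ independent.

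### B.2 The Gaussian term

It suffices to treat sequences with $r/t^{2/3}\to\omega\in[0,\infty]$. Let $q_0=\min(\gamma r/t,\,t^{-1/4})$, and consider first the event $\ell_{(1)}\le1/(2q_0)$. Its probability tends to one.

If $\omega<\infty$, then $\phi_r(V)/\phi_r(t/\gamma)\to1$ in probability, because $V=t/\gamma+O(\sqrt t)$ and $r^2\ll t^{3/2}$. By (A.1) this ratio is at most $C_\varepsilon e^{q_0^2(V-t/\gamma)/2}$. By (B.1) with $q=\sqrt2q_0$, its second moment on the event is bounded. The contribution is therefore $\simeq\phi_r(t/\gamma)$.

If $\omega=\infty$, the contribution is at most $Ce^{-q_0r/2}$, and $q_0r\gg\sqrt r$. Both it and $\phi_r(t/\gamma)$ are negligible beside the second term of (26), which is $e^{-O(\sqrt r)}$.

### B.3 The condensed term

Now let $\ell_{(1)}>1/(2q_0)$. If $\omega=0$, this event has probability at most $Cte^{-c/2q_0}$. That is negligible, since $1/q_0\gg t^{1/3}\gg r^2/t$.

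If $\omega>0$, mark the largest epoch and let $\ell$ be its scale. The atom of $M_t$ at $s=t$ has mass $e^{-\gamma t}$ and can be dropped. Put $\bar q=\min(q_0,1/\ell)$, and use (A.1), (A.2) and (B.1) with $q=\eta\bar q$. The contribution of $d\ell$ is at most

$$C_\eta\,t\,e^{-\eta E(\ell)}\,d\ell,\qquad E(\ell)=c\ell+\bar qr-\frac{\bar q^2t}{2\gamma}.$$

We have $E=\psi$ for $\ell\ge1/q_0$, and $E\ge c\ell+\bar qr/2$ everywhere. As a function of $x=\ell/\sqrt r$, the ratio $E/\sqrt r$ has a limit. For $\omega=\infty$ the limit is $cx+1/x$. For $\omega<\infty$, $E$ starts from $\gamma r^2/2t$ at $\ell=0$, rises linearly, and has no other local minimum than $\hat\ell$.

Consequently, outside a small fixed window $|\ell/\hat\ell-1|\le\epsilon$, the function $E$ exceeds the smaller of the two exponents in (26) by at least $\sqrt r/C$. For $r<0.9\,r_c$, it exceeds the Gaussian exponent by this much for all $\ell>1/(2q_0)$. Taking $\eta$ close to one makes these contributions negligible. Inside the window, a second epoch of scale above $\ell/2$ adds at least $c\ell/2\asymp\sqrt r$ to $E$, so it is negligible too.

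For the remaining configurations, apply (A.3) with $X=X_0+V'/\ell^2$, and put $x_0=t/(\gamma\ell^2)$. Since $\ell\asymp\sqrt r\ge t^{1/3}/C$, we have $V'/\ell^2-x_0\to0$ in probability.

In the window $x_0/z<3/4$, so (A.4) gives $J(z,x)\le C(1+|x-x_0|^{1/2})$. By (B.1), $\langle e^{X-x_0};\ell'\le\ell/2\rangle\le C$. Uniform integrability then shows that the conditional contribution is

$$\simeq K(r;0,\pi\ell/2)\;e^{t/2\gamma\ell^2}\,\Big(1-\frac t{\gamma r\ell}\Big)^{-1/2}.$$

We integrate this against $dM_t\simeq\gamma^2te^{-c\ell}(\pi/2)\,d\ell$ by Laplace's method. At $\hat\ell$ we have $1-t/(\gamma r\ell)=c\ell^2/r$ and $\psi''=(3c\ell^2-r)/\ell^3$. The result is the second term of (26).

## Appendix C. Proof of (28) and (29)

**Stationary state.** By Sec. 4, $V=V_0+\sum_{i=1}^nV_i$, with $n$ geometric and independent terms. The term $V_0$ comes from the earliest active epoch, and the others have $u=0$.

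Schilder's theorem [18] states that $W(\Omega\,\cdot)/\Omega$ obeys a large deviation principle with speed $\Omega$ and rate $\frac12\int\dot w^2$. Rescale the exponential times $u$ and $s$ by $\Omega$ as well. The contraction principle [18] and homogeneity give

$$-\ln\mathrm{Prob}(V_0>v)\simeq Q\,v^{1/(p+1)},$$

where $Qv^{1/(p+1)}$ is the minimum of the first three terms of (30) at fixed $v$. If $\beta=0$, this minimum is attained at $u=0$. The $V_i$ have tails no heavier on this scale.

For $Q'<Q$, the function $H(v)=\min(\epsilon v,\,Q'v^{1/(p+1)})$ is subadditive. By dominated convergence, $\langle e^{H(V_i)}\rangle\to1$ as $\epsilon\to0$. Hence $\langle e^{H(V)}\rangle<\infty$ for small $\epsilon$, and $V$ has the same logarithmic tail as $V_0$. Laplace's principle in (4) now gives

$$-\ln P^s\simeq\min_v\big[Qv^{1/(p+1)}+r^2/2v\big]=\min\mathcal A=S,$$

which is (28).

**Upper bound on $P$ at finite time.** Write $V_t$ for the variance at time $t$. It cannot decrease without a position reset, so $\mathrm{Prob}(V_{t+\tau}>v)\ge e^{-\rho\tau}\,\mathrm{Prob}(V_t>v)$.

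Adding joint resets at rate $\mu>0$ produces a stationary state in which $a$ becomes $a+\mu$ and $\beta$ is unchanged. In that state,

$$\mathrm{Prob}^s_\mu(V>v)=\mu\int_0^\infty e^{-\mu\tau}\,\mathrm{Prob}(V_\tau>v)\,d\tau\ \ge\ \frac{\mu e^{-\mu t}}{\mu+\rho}\,\mathrm{Prob}(V_t>v).\tag{C.1}$$

For large $r$ we have $\phi_r(v)\le e^{-r^2/2v}+e^{-r^2/2}$, and the right side increases with $v$. So $P(r,t)\le e^{\mu t-(1+o(1))S(r;a+\mu)}$ for every $\mu>0$. This is one half of (29).

**Lower bound on $P$ at finite time.** As a minimum of functions affine in $a$, $S$ is concave in $a$. By (27), $\partial_aS$ is continuous and decreases from $\infty$ to $0$ as $a$ runs over $(0,\infty)$.

The supremum in (29) is therefore attained at some $\mu_*\ge0$ with $a+\mu_*>0$. The optimal path for $a+\mu_*$ lasts at most $t$, and exactly $t$ if $\mu_*>0$. At the true rates its action is $S(r;a+\mu_*)-\mu_*t$.

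Let the final epoch follow a small neighborhood of this path, and use the lower bound in Schilder's theorem. The other active epochs can only increase $V_t$. By (C.1), the event $V_t>t^{p+2}$ has superexponentially small probability, so the prefactor of $\phi_r$ costs only a power of $t$. This gives the other half of (29).
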